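\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Fr}{\mathcal{F}}
\newcommand{\Ideal}{\mathcal{I}}
\newcommand{\Bas}{\mathcal{B}}
\newcommand{\Dp}{\mathrm{Dp}}
\newcommand{\Low}{\mathrm{L}}

\begin{document}

\title{A Linear Basis of the Quotient Ring $k\Fr/\langle 1+v+vw\rangle$ Using Least Factorizations of Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Atkarskaya, Kanel-Belov, Plotkin and Rips made a binomial $1+w$ invertible in a quotient of the group algebra $\mathbb{Z}_2\Fr$ of a free group by imposing the relation $1+v+vw=0$, where $v$ is a small cancellation word, and they described a linear basis of this quotient. We give a short proof of their theorem, valid over any field $k$. We order monomials by their least factorizations into subwords of the relations. For this order the diamond condition follows from one elementary lemma. We obtain first a basis consisting of monomials, and from it the decomposition of the ring into a direct sum of tensor products.
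\end{abstract}

\section{Introduction}

This paper gives a new proof of the main result of \cite{AKPR}, where the first step towards a skew field with a finitely generated multiplicative group was made. Given an element $w$ of a free group $\Fr$, one takes
\begin{equation*}
v=x^{\alpha}yx^{\alpha+1}y\cdots x^{\beta-1}y,\qquad |w|\ll\alpha\ll\beta,
\end{equation*}
and the ideal $\Ideal$ of $\mathbb{Z}_2\Fr$ generated by $1+v+vw$. Theorem~5.1 of \cite{AKPR} describes a linear basis of $\mathbb{Z}_2\Fr/\Ideal$, and shows in particular that this ring is not zero.

Let us explain where the difficulty lies. A long subword $a$ of a monomial $U$ that is also a subword of a relation can be replaced by a sum of other words. Two such subwords may overlap:
\begin{center}
\begin{tikzpicture}
\draw[|-|, thick] (0,0)--(9,0) node[at start, below] {$U$};
\draw[|-|, very thick] (1.5,0.12)--(4.7,0.12) node[midway, above] {$a$};
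\draw[|-|, very thick] (4.3,-0.12)--(7.5,-0.12) node[midway, below] {$b$};
\end{tikzpicture}
\end{center}
There are then two obstacles to an induction.
\begin{itemize}
\item A replacement of $a$ may lengthen or shorten $b$, and vice versa.
\item If $a$ is replaced by a very short word, its neighbours may merge or cancel.
\end{itemize}
In \cite{AKPR} these are overcome by a classification of the possible configurations, the notion of a virtual member of the chart, a filtration, and a study of how linear dependencies pass from one level of the filtration to the next. The same authors later developed this method into an axiomatic theory \cite{Theory}, surveyed in \cite{Survey}. There they also show that the relations form a Gr\"obner basis, for an order constructed with the same machinery. These papers are the closest earlier work.

We begin with an order instead. We write a monomial in all possible ways as a product of subwords of relations and single letters, \emph{allowing cancellations}, and compare these products by the number of factors and then lexicographically. A monomial is ranked by its least factorization. The second obstacle disappears, because any factorization gives an upper bound, whatever cancels in it. The first disappears because the comparison goes from left to right: once a replacement of $a$ has lowered the monomial, no replacement of $b$ can make up for it (Lemma~\ref{main}). This is all that the usual diamond argument \cite{Bergman} needs, and it gives a monomial basis of the ring (Theorem~\ref{monomial_basis}). No virtual members, filtrations or tensor products are used up to this point.

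The statement of \cite[Theorem~5.1]{AKPR} is itself worded in terms of virtual members. In order to obtain it exactly as stated, we recall these terms in Section~\ref{spaces} and derive their properties from a numerical criterion (Lemma~\ref{criterion}). The theorem then follows by a triangular change of basis (Theorem~\ref{final}). We do not discuss the result of \cite{AKPR} on thin triangles.

No result of \cite{AKPR,Survey,Theory} is used without proof, but we owe several ideas to \cite{AKPR}: the graph and the measure of Section~\ref{definitions}, the use of rational functions, the transversality property, and counting the subwords needed to cover a monomial. The graph is treated in the manner of Stallings \cite{Stallings}, and the number of factors is a relative word length of the kind used by Farb \cite{Farb}.

\section{Basic definitions}
\label{definitions}

Let $k$ be a field (in \cite{AKPR}, $k=\mathbb{Z}_2$), and let $\Fr$ be a free group whose free generators include $x$ and $y$. Elements of $\Fr$ are called monomials. Let $w\neq1$ be a cyclically reduced word that is not a proper power and whose first and last letters differ from $x^{\pm1}$, $y^{\pm1}$. Let $v$ be as above, and let $\Ideal$ be the ideal of $k\Fr$ generated by $1+v+vw$. Put $n=\beta-\alpha$ and $\varepsilon=1/n$.

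In \cite{AKPR} one also fixes a small threshold $\tau\geqslant10\varepsilon$ and a constant $\lambda$ that exceeds $\frac12$ by a large multiple of $\varepsilon$. Of all the assumptions on the constants we need only
\begin{equation}
\label{constants}
|w|<\alpha,\qquad 10\varepsilon\leqslant\tau\leqslant\tfrac12-4\varepsilon,\qquad \lambda\geqslant\tfrac12+2\varepsilon .
\end{equation}
We write $t=\tau n$, so that $10\leqslant t\leqslant n/2-4$. A monomial is \emph{$\lambda$-semicanonical} if it contains no subword of $v^{-1}$ with more than $\lambda n$ letters $y^{-1}$.

Let $\Gamma$ be the graph formed by two loops at a vertex $O$, whose edges are labelled by letters and spell $v$ and $w$. The $n$ edges of the $v$-loop labelled by $y$ are called \emph{marked}. For a path $a$ we denote by $\mu(a)$ the number of marked edges in it, counted with multiplicity. The labels of reduced paths in $\Gamma$ are the generalized fractional powers of \cite{AKPR}, and $\varepsilon\mu$ is their $\Lambda$-measure.

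The words $v^{\pm1}$, $w^{\pm1}$ begin with four different letters. Hence reduced paths have reduced labels, and $H=\langle v,w\rangle$ is free on $v,w$. In the Cayley tree $T$ of $\Fr$, the union $\widetilde\Gamma$ of the segments $[1,h]$, $h\in H$, is the universal cover of $\Gamma$.

\begin{definition}
The \emph{cell} corresponding to a coset $gH$ is the subtree $C=g\widetilde\Gamma$ together with its projection onto $\Gamma$. Its stabilizer is $H_C=gHg^{-1}$. An edge is \emph{marked in $C$} if it lies in $C$ and projects to a marked edge. For vertices $p,q$ of $T$, let $\mu_C(p,q)$ be the number of edges of $[p,q]$ that are marked in $C$. We put $\mu_C(U)=\mu_C(1,U)$.
\end{definition}

The function $\mu_C$ is $H_C$-invariant and satisfies the triangle inequality. Given a vertex of $T$ and a vertex of $\Gamma$, there is exactly one cell in which the former projects to the latter.

\begin{lemma}
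\label{pieces}
Let $C$ and $D$ be different cells.
\begin{enumerate}
\item[$(1)$] A segment in $C\cap D$ contains at most one edge marked in $C$.
\item[$(2)$] If $1\neq\sigma\in H_C$, then $\sigma D\neq D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each of the words $yx^jy$, $\alpha\leqslant j<\beta$, and $w$ labels only one path in $\Gamma$. Indeed, since $j>|w|$ and the end letters of $w$ are not $x^{\pm1},y^{\pm1}$, a path labelled by $yx^jy$ lies on the $v$-loop, where this word is read once. A path labelled by $w$ begins and ends with edges of the $w$-loop and is too short to go round the $v$-loop. So it stays on the $w$-loop. It is unique there, because $w$ is neither a proper power nor conjugate to $w^{-1}$.

The two projections of a segment in $C\cap D$ differ at every vertex, so its label contains none of these words or their inverses. But from one marked edge to the next, a reduced path either reads $(yx^jy)^{\pm1}$ or goes round the $w$-loop. This proves (1). It also shows that $C\cap D$ contains no infinite line. If $\sigma D=D$, the axis of $\sigma$ would be such a line. This proves (2).
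\end{proof}

Suppose $\mu_C(U)\geqslant2$. Then the segment $a=C\cap[1,U]=[p,q]$ lies in no other cell, so all the cells with $\mu_C(U)\geqslant2$ are ordered from left to right along $U$. If $\mu_C(U)\geqslant t$, then $a$ is called a \emph{member of the chart} of $U$.

Write $U=LaR$. For $\sigma\in H_C$ we have
\begin{equation}
\label{replacement}
\sigma U=La'R,
\end{equation}
where $a'$ is the label of $[p,\sigma q]$. As $\sigma$ varies, $a'$ runs over the reduced paths in $\Gamma$ with the same ends as $a$. We call these paths \emph{incident} to $a$, and we call the passage from $U$ to $\sigma U$ a \emph{replacement} of $a$. Each of the segments $[1,p]$ and $\sigma[q,U]$ meets $C$ in one vertex. Therefore the word $La'R$ is reduced whenever $a'\neq1$.

\section{Linear dependencies and an order on monomials. A monomial basis of $k\Fr/\Ideal$}
\label{order_section}

\subsection{Local relations}

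Define a homomorphism $\rho$ from $kH$ to the field of rational functions $k(s)$ by $\rho(w)=s$, $\rho(v)=-(1+s)^{-1}$, and let $J=\ker\rho$. Modulo $1+v+vw$ we have $v^{-1}=-(1+w)$, so the quotient of $kH$ by this trinomial is $k[s^{\pm1},(1+s)^{-1}]$. Thus the trinomial generates $J$ as an ideal of $kH$.

For a cell $C=g\widetilde\Gamma$ put $\rho_C(ghg^{-1})=\rho(h)$ and $J_C=gJg^{-1}$. These do not depend on the choice of $g$. A \emph{local relation at $C$} is a non-zero element of $J_CU$, where $U\in\Fr$. Since $gJg'=J_Cgg'$, the local relations linearly span $\Ideal$.

In the situation of \eqref{replacement}, the local relations at $C$ that involve $U$ are the supports of multi-turns of $a$ in the sense of \cite{AKPR}. They span $J_CU$. Every $\sigma U$ occurs in one of them: take a relation involving $U$, a relation involving $\sigma U$, or their sum. So our use of the word ``incident'' agrees with \cite{AKPR}.

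\begin{proposition}[Transversality]
\label{transversality}
Every local relation at $C$ involves a monomial $Z$ with $\mu_C(Z)\geqslant n/2$.
\end{proposition}
\begin{proof}
Assume that this fails for $\xi U$, where $\xi\in J_C$. Let $Z$ and $\sigma Z$ be two different monomials of $\xi U$, and let $z$ be the vertex of $C$ nearest to $Z$. Then $\mu_C(z,\sigma z)=\mu_C(Z,\sigma Z)<n$. Hence $[z,\sigma z]$ projects to a closed path that misses an edge of the $v$-loop. This path is freely homotopic to a non-zero power of the $w$-loop, so $\rho_C(\sigma)=s^e$ with $e\neq0$. Thus, up to a common factor, $\rho_C$ maps the monomials of $\xi$ to distinct powers of $s$. This contradicts $\rho_C(\xi)=0$.
\end{proof}

\subsection{Least factorizations}

For every free generator that occurs in neither $v$ nor $w$, add to $\Gamma$ a disjoint edge with this label. Fix a well-order on the vertices of the enlarged graph. We compare reduced paths in this graph (trivial ones included)
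\begin{center}
\emph{first by the initial vertex, then by $\mu$, then by length,}
\end{center}
and break the remaining ties arbitrarily. Each group of ties is finite, so this is a well-order.

\begin{definition}
A \emph{factorization} of $U$ is a finite sequence of reduced paths whose labels have product $U$ in $\Fr$. We compare factorizations by the number of factors, and then lexicographically from the left. Let $\kappa(U)$ be the least factorization of $U$. We write $Z<U$ if $\kappa(Z)<\kappa(U)$.
\end{definition}

This is a well-order on $\Fr$. To prove that $Z<U$, it is enough to find some factorization of $Z$ that is less than $\kappa(U)$.

Let $(a_1,\ldots,a_m)$ be a factorization of $U$, and let $z_i$ be the product of the first $i$ labels. We think of $a_i$ as the segment $[z_{i-1},z_i]$ of $T$. If $a_i$ is a path in $\Gamma$, then its initial vertex and $z_{i-1}$ determine a cell $C$ containing this segment. We call it \emph{the cell of $a_i$}. For $\sigma\in H_C$, let $a_i^\sigma$ be the projection of the segment $[z_{i-1},\sigma z_i]$ of $C$. It has the same initial vertex as $a_i$, and substituting $a_i^\sigma$ for $a_i$ gives a factorization of $\sigma U$.

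\begin{lemma}
\label{factor}
Let $\mu_C(U)\geqslant4$. Then exactly one factor $a_i$ of $\kappa(U)$ has the cell $C$, and for all $\sigma\in H_C$
\begin{equation*}
\mu(a_i)\geqslant\mu_C(U)-2,\qquad \mu(a_i^\sigma)\leqslant\mu_C(\sigma U)+2 .
\end{equation*}
In particular, if $\mu_C(\sigma U)<\mu_C(U)-4$, then $a_i^\sigma<a_i$ and $\sigma U<U$.
\end{lemma}
\begin{proof}
No factor of $\kappa(U)$ is trivial. Adjacent factors do not cancel, since deleting two cancelling edges would give a smaller factorization. So the factors subdivide $[1,U]$.

Several consecutive factors lying in $C$ could be merged into one. Hence at most one factor has the cell $C$, and at most three factors have an edge in $C$. By Lemma~\ref{pieces}, a factor that does not have the cell $C$ contains at most one edge marked in $C$. Therefore some $a_i$ has the cell $C$, and $\mu_C(1,z_{i-1})+\mu_C(z_i,U)\leqslant2$. Both estimates follow from the triangle inequality.
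\end{proof}

The greatest monomial of a non-zero element of $k\Fr$ is called \emph{leading}.

\begin{corollary}
\label{leading}
If $U$ is the leading monomial of a local relation at $C$, then $\mu_C(U)\geqslant n/2-4\geqslant t$.
\end{corollary}
\begin{proof}
Otherwise, by Lemma~\ref{factor}, $U$ is less than the monomial $Z$ of Proposition~\ref{transversality}.
\end{proof}

\subsection{How two replacements interact}

\begin{lemma}[\textbf{Main Lemma}]
\label{main}
Let $\mu_C(U)\geqslant5$ and $\mu_D(U)\geqslant5$, where $C$ is to the left of $D$. If $\sigma\in H_C$ and $\sigma U<U$, then $\sigma\theta U<U$ for every $\theta\in H_D$.
\end{lemma}
\begin{proof}
Let $\mathbf a=(a_1,\ldots,a_m)=\kappa(U)$, and let $a_i$ and $a_j$ be the factors with the cells $C$ and $D$. Since $\mu(a_i)\geqslant3$, the segment $a_i$ does not lie in $D$, and so $i<j$.

Suppose first that $\mu_C(\sigma U)=0$. Then $a_i^\sigma<a_i$ by Lemma~\ref{factor}. Substituting $a_j^\theta$ for $a_j$ and then $a_i^\sigma$ for $a_i$, we obtain a factorization of $\sigma\theta U$ that is less than $\mathbf a$.

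Now let $\mu_C(\sigma U)>0$. Then the word \eqref{replacement} is reduced. All but at most one of the edges of $[1,U]$ marked in $D$ lie in $R$, so $\mu_{\sigma D}(\sigma U)\geqslant4$. Thus some factor $b_l$ of $\mathbf b=\kappa(\sigma U)$ has the cell $\sigma D$. Put $\theta'=\sigma\theta\sigma^{-1}\in H_{\sigma D}$. Substituting $b_l^{\theta'}$ for $b_l$, we obtain a factorization $\mathbf c$ of $\sigma\theta U$. We know that $\mathbf b<\mathbf a$, and we will show that $\mathbf c<\mathbf a$. This is clear if $\mathbf b$ has fewer than $m$ factors, so assume that it has $m$.

The last $m-j$ factors of $\mathbf a$ lead from a vertex of $D$ to $U$, and hence also from a vertex of $\sigma D$ to $\sigma U$. We can put them in place of the last $m-l$ factors of $\mathbf b$, moving the end of $b_l$ inside $\sigma D$. Since $\mathbf b$ is least, $m-j\geqslant m-l$. Exchanging the roles of $\mathbf a$ and $\mathbf b$, we get $l=j$.

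The first $j-1$ factors and the initial vertex of the $j$-th factor determine the cell of the $j$-th factor. This cell is $D$ for $\mathbf a$ and $\sigma D$ for $\mathbf b$, and $\sigma D\neq D$ by Lemma~\ref{pieces}. So these data are different for $\mathbf a$ and $\mathbf b$, and they already decide the inequality $\mathbf b<\mathbf a$. They are the same for $\mathbf c$ as for $\mathbf b$. Therefore $\mathbf c<\mathbf a$.
\end{proof}

Let $\Bas$ be the set of monomials that are not leading in any local relation. By Corollary~\ref{leading}, this is a condition on each member of the chart separately: $U\in\Bas$ if and only if, for every $C$ with $\mu_C(U)\geqslant t$, the function $1$ is not a linear combination of the functions $\rho_C(\sigma)$ with $\sigma\in H_C$, $\sigma U<U$.

\begin{theorem}
\label{monomial_basis}
We have $k\Fr=\Ideal\oplus k\Bas$, that is, $\Bas$ gives a basis of $k\Fr/\Ideal$. Every monomial with the empty chart belongs to $\Bas$, and every monomial of $\Bas$ is $\lambda$-semicanonical.
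\end{theorem}
\begin{proof}
For each $U\notin\Bas$ choose a local relation $r_U$ with leading term $1\cdot U$. Since $\Fr$ is well-ordered, the elements $r_U$ together with $\Bas$ form a basis of $k\Fr$. We have to show that every local relation is a linear combination of the $r_U$. By induction on the leading monomial, it suffices to prove the following: the difference of two local relations with leading term $1\cdot U$ is a linear combination of local relations with leading monomials less than $U$.

Write the two relations as $(1+\xi)U$ and $(1+\eta)U$, where $1+\xi\in J_C$ and $1+\eta\in J_D$. If $C=D$, the difference is zero or is itself such a relation. Otherwise, by Corollary~\ref{leading}, we may assume that $C$ and $D$ are as in Lemma~\ref{main}. We have
\begin{equation*}
(1+\xi)U-(1+\eta)U=\xi(1+\eta)U-(1+\xi)\eta U .
\end{equation*}
Let $\sigma$ and $\theta$ run over the monomials of $\xi$ and $\eta$. The right-hand side is a linear combination of the local relations $\sigma(1+\eta)U$ at $\sigma D$ and $(1+\xi)\theta U$ at $C$. Their monomials have the form $\sigma U$, $\theta U$ or $\sigma\theta U$. The first two are less than $U$ by assumption, and the third by Lemma~\ref{main}. This proves the first statement.

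The second statement follows from Corollary~\ref{leading}. Finally, let $U=Lv_2^{-1}R$ be a reduced word, where $v=v_1v_2v_3$ and $v_2$ has $p>\lambda n$ letters $y$. Then
\begin{equation*}
Lv_3(v^{-1}+1+w)v_1R=U+Lv_3v_1R+Lv_3wv_1R
\end{equation*}
is a local relation at $C=Lv_3\widetilde\Gamma$. On the last two monomials $\mu_C$ is at most $\mu_C(U)-p+(n-p)$, which is less than $\mu_C(U)-4$ by \eqref{constants}. By Lemma~\ref{factor}, $U$ is leading, so $U\notin\Bas$.
\end{proof}

\begin{corollary}
The ring $k\Fr/\Ideal$ is not zero, since $1\in\Bas$.
\end{corollary}

\section{The spaces $\langle U\rangle_d$: virtual members and tensor products}
\label{spaces}

Here we describe the objects that appear in the statement of \cite[Theorem~5.1]{AKPR}. The order on monomials is not used in this section.

\subsection{A criterion for virtual members}

An \emph{occurrence} in $U$ is a non-trivial subsegment of $[1,U]$ that lies in a cell. It is \emph{maximal} if it lies in no larger occurrence. A maximal occurrence is \emph{essential} if it has a \emph{private} edge, that is, an edge belonging to no other maximal occurrence. (These two kinds of occurrences form the sets $\mathcal M(U)$ and $\mathcal M^{\mathbf{nfc}}(U)$ of \cite{AKPR}.) Two maximal occurrences are \emph{neighbours} if they have a common vertex.

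By Lemma~\ref{pieces}, an occurrence $b$ with at least two marked edges lies in a unique cell $C_b$, so $\mu(b)$ is well defined. For other occurrences the value of $\mu$, which is $0$ or $1$, will not matter. If $b$ is maximal and $\mu(b)\geqslant3$, then the second marked edge of $b$ is private, again by Lemma~\ref{pieces}. A maximal occurrence $b$ has at most one essential neighbour on each side: of two right neighbours, the one that ends first is covered by $b$ and the other one.

From now on we consider only replacements $U=LaR\mapsto U'=La'R$ with $\mu(a)\geqslant t-2$. If $a'\neq1$, we identify the edges of $L$ and $R$ in $U$ with those in $U'$. For a maximal occurrence $b\neq a$ in $U$, the part $b\setminus a$ is a non-trivial segment of $L$ or of $R$. An \emph{image} of $b$ is a maximal occurrence in $U'$ that contains $b\setminus a$.

An essential $b$ has only one image. Indeed, let $b\setminus a\subseteq L$. The part of an image that lies in $L$ is an occurrence in $U$ passing through a private edge of $b$. So every image begins where $b$ does.

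We call a replacement \emph{tame} if $a'$ has an edge that lies in no image of an essential occurrence $b\neq a$. This is always so if $\mu(a')\geqslant3$.

\begin{definition}[{\cite[Definitions~3.2 and~3.3]{AKPR}}]
\label{virtual}
An essential occurrence $b$ in $U$ is a \emph{virtual member of the chart} if there are a sequence of tame replacements $U=U_0\mapsto\cdots\mapsto U_r$, $r\geqslant0$, and successive images $b=b_0,\ldots,b_r$ such that $\mu(b_r)\geqslant t$. It is required that the occurrence replaced in $U_i$ differs from $b_i$ and has an essential neighbour on the side facing $b_i$.
\end{definition}

We will replace this definition by a formula. For maximal occurrences $b$ in $U$ we define the \emph{right gain} $g_+(b)$ recursively, from right to left. Put $g_+(b)=1$ if $\mu(b)\geqslant3$ and $b$ has a right neighbour $d$ such that
\begin{itemize}
\item $\mu(d)+g_+(d)\geqslant t-2$ (so $\mu(d)\geqslant7$, and $d$ is essential);
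\item $C_b\cap C_d$ contains an edge marked in $C_b$, but $b\cap d$ does not.
\end{itemize}
Otherwise put $g_+(b)=0$. Define the left gain $g_-(b)$ symmetrically, and put
\begin{equation*}
\mu^*(b)=g_-(b)+\mu(b)+g_+(b).
\end{equation*}

\begin{lemma}
\label{parent}
Let $U=LaR\mapsto U'=La'R$ be tame, and let $b'\neq a'$ be a maximal occurrence in $U'$ with $\mu(b')\geqslant6$. Then $b'$ is the image of an essential occurrence $b\neq a$, its \emph{parent}, such that $b\setminus a=b'\setminus a'$ and $\mu^*(b)\geqslant\mu^*(b')$.
\end{lemma}
\begin{proof}
Let $e$ be an edge of $a'$ given by tameness. At most one marked edge of $b'$ lies in $a'$, so at least three lie in $L$ or at least three lie in $R$. By symmetry, assume the former. Then $b=C_{b'}\cap[1,U]$ is essential, $b\setminus a=b'\cap L$, and $b'$ is the image of $b$. Hence $b'$ lies to the left of $e$, and $b'\setminus a'=b\setminus a$.

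The maximal occurrences that begin before $b$ end before its second marked edge, so they are the same in $U$ and $U'$. Therefore $g_-(b')=g_-(b)$. We prove that
\begin{equation}
\label{gain}
\mu(b')+g_+(b')\leqslant\mu(b)+g_+(b)
\end{equation}
by induction on $b'$ from right to left. If $g_+(b')=1$, let $d'$ be the corresponding neighbour. By the first paragraph, either $d'=a'$, or $d'$ lies to the left of $e$ and has a parent $d\neq a$, which is an essential right neighbour of $b$.

Suppose $b$ is not a neighbour of $a$. Then $b'=b$. If $g_+(b')=1$, then $d'\neq a'$. The occurrence $d$ has the same cell and the same overlap with $b$ as $d'$, and $\mu(d)+g_+(d)\geqslant t-2$ by induction. So $g_+(b)=1$.

Suppose $b$ is a neighbour of $a$. Put $\delta=1$ if $C_b\cap C_a$ contains an edge marked in $C_b$, and $\delta=0$ otherwise. Since $\mu(a)\geqslant t-2$, the right-hand side of \eqref{gain} equals $\mu(b\cap L)+\delta$. This is at least $\mu(b')$, by Lemma~\ref{pieces}. If $g_+(b')=1$, then $d'=a'$, because $a$ is the only essential right neighbour of $b$. In that case $\delta=1$ and $\mu(b')=\mu(b\cap L)$, so \eqref{gain} holds again.
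\end{proof}

\begin{lemma}
\label{criterion}
A maximal occurrence $b$ is a virtual member of the chart if and only if $\mu^*(b)\geqslant t$. In particular, virtual members satisfy $\mu(b)\geqslant t-2$.
\end{lemma}
\begin{proof}
To prove sufficiency, we show that the gains can be realized by replacements allowed in Definition~\ref{virtual}. Let $g_+(b)=1$, with the neighbour $d$. By induction from right to left, we first realize the right gain of $d$. This changes the word only beyond a private edge of $d$, and makes $\mu(d)\geqslant t-2$. Now take the segment of $C_b\cap C_d$ that starts at the beginning of $d$ and ends with an edge marked in $C_b$. Its projection from $C_d$ to $\Gamma$ can be continued, going round the two loops, to a reduced path incident to $d$ with $\mu\geqslant3$. Replacing $d$ by this path is tame, increases $\mu(b)$ by $1$, and preserves $g_-(b)$. Then we do the same on the left.

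Conversely, take a sequence as in Definition~\ref{virtual}, and a private edge $e$ of $b$. We claim that $e$ survives in $U_i$ and lies in $b_i$, and that every maximal occurrence $c$ in $U_i$ containing $e$ with $\mu^*(c)\geqslant t-2$ satisfies $c=b_i$ and $\mu^*(c)\leqslant\mu^*(b)$. For $i=r$ this gives $\mu^*(b)\geqslant t$.

The claim is clear for $i=0$. Assume it for $i$. Then the occurrence replaced in $U_i$ does not contain $e$, so $e$ survives and lies in $b_{i+1}$. Let $c$ in $U_{i+1}$ be as in the claim. Then $\mu(c)\geqslant t-4\geqslant6$. By Lemma~\ref{parent}, the parent of $c$ contains $e$ and has $\mu^*\geqslant\mu^*(c)$. So the parent is $b_i$, its only image $c$ is $b_{i+1}$, and $\mu^*(c)\leqslant\mu^*(b_i)\leqslant\mu^*(b)$.
\end{proof}

\subsection{Derived monomials}

Let $N(U)$ be the least number of occurrences needed to cover all the edges of $[1,U]$ that lie in cells. Let $K(U)$ be the number of virtual members of the chart of $U$. The pairs $f(U)=(N(U),K(U))$ are compared lexicographically. We say that a cell is \emph{virtual in $U$} if it is the cell of a virtual member. The next statement, and the covering argument in its proof, come from \cite[Section~3.3]{AKPR}.

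\begin{proposition}
\label{monotone}
Let $C$ be virtual in $U$, and let $\sigma\in H_C$. If $C$ is not virtual in $\sigma U$, then $f(\sigma U)<f(U)$. If $C$ is virtual in $\sigma U$, then $f(\sigma U)=f(U)$, and the ordered list of virtual cells of $\sigma U$ is obtained from that of $U$ by applying $\sigma$ to the cells to the right of $C$.
\end{proposition}
\begin{proof}
Write $U=LaR$ and $\sigma U=La'R$. Take a covering of $U$ by $N(U)$ maximal occurrences. It includes all the essential ones, in particular $a$. The parts $b\setminus a$ of its other elements, together with $a'$, cover $\sigma U$. So $N(\sigma U)\leqslant N(U)$.

If the replacement is not tame, then $a'$ can be omitted from this covering. Indeed, either $a'=1$, and cancellations only shorten the other parts, or $a'$ is covered once we enlarge the parts of the essential occurrences to their images. So in this case $N(\sigma U)<N(U)$.

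If the replacement is tame, then by Lemmas~\ref{parent} and~\ref{criterion} the virtual members of $\sigma U$ other than $a'$ have distinct virtual parents other than $a$. So $K(\sigma U)\leqslant K(U)$, and the inequality is strict if $C$ is not virtual in $\sigma U$. If $C$ is virtual in $\sigma U$, then both the replacement and its inverse are tame. Hence $f(\sigma U)=f(U)$, and taking parents is a bijection. This gives the last statement.
\end{proof}

\begin{definition}[{\cite[Section~4]{AKPR}}]
The \emph{derived monomials} of $U$ are those obtained from $U$ by a sequence, possibly empty, of replacements of virtual members. Their linear span is denoted by $V=\langle U\rangle_d$. The subspace $\Low(V)$ is spanned by the derived monomials $Z$ with $f(Z)<f(U)$. If a space $Y$ is spanned by monomials and closed under taking derived monomials, then $\Dp(Y)\subseteq Y$ is the sum of the spaces $J_CZ$, where $Z\in Y$ is a monomial and $C$ is virtual in $Z$. We put
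\begin{equation*}
\overline V=V/(\Dp(V)+\Low(V)).
\end{equation*}
\end{definition}

Let $[U]$ be the set of derived monomials $Z$ of $U$ with $f(Z)=f(U)$. By Proposition~\ref{monotone}, a replacement of a virtual member either lowers $f$, or preserves $f$ and can be reversed. So the classes $[U]$ form a partition of $\Fr$, and $\langle Z\rangle_d=\langle U\rangle_d$ if and only if $[Z]=[U]$. Also, $\Low(V)$ depends only on $V$ and is closed under taking derived monomials.

\subsection{The spaces $\overline V$ as tensor products}

\begin{lemma}
\label{square}
Let $C$ and $D$ be virtual in $Z$, with $C$ to the left of $D$, and let $\sigma\in H_C$, $\theta\in H_D$. If $C$ is virtual in $\sigma Z$ and $D$ is virtual in $\theta Z$, then $\sigma D$ is virtual in $\sigma\theta Z$.
\end{lemma}
\begin{proof}
By Proposition~\ref{monotone}, the cells $C,\sigma D$ are virtual in $\sigma Z$, and $C,D$ are virtual in $\theta Z$. A virtual member has at least $t-2$ marked edges outside any other given virtual member, since a marked edge in their overlap makes the gain on that side zero. We apply this to $\sigma Z$ and translate by $\sigma^{-1}$. It follows that at least $t-2$ edges marked in $C$ separate $\sigma^{-1}$ from $D$. Some edge of $D$ separates $C$ from $\theta Z$, so the same edges separate $\sigma^{-1}$ from $\theta Z$. Thus $\mu_C(\sigma\theta Z)\geqslant t-2$, and $\sigma\theta Z\mapsto\theta Z$ is a tame replacement. By Lemmas~\ref{parent} and~\ref{criterion}, the parent of $D\cap[1,\theta Z]$ is virtual. Its cell is $\sigma D$.
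\end{proof}

Let $a_1,\ldots,a_m$ be the virtual members of $U$, from left to right, and let $V=\langle U\rangle_d$. Let $A_i$ be the span of the paths incident to $a_i$. Let $\Dp(A_i)$ be the subspace corresponding to $J_{C_{a_i}}U$, and let $\Low_i$ be the span of the paths whose substitution for $a_i$ gives a monomial of $\Low(V)$. The following is the description of $\overline V$ given in \cite[Proposition~4.10]{AKPR}.

\begin{proposition}
\label{tensor}
$\overline V\cong A_1/(\Dp(A_1)+\Low_1)\otimes\cdots\otimes A_m/(\Dp(A_m)+\Low_m)$.
\end{proposition}
\begin{proof}
Write $U=u_0u_1\cdots u_m$ so that $C_{a_i}=u_0\cdots u_{i-1}\widetilde\Gamma$. For $\mathbf h\in H^m$ put
\begin{equation*}
U(\mathbf h)=u_0h_1u_1\cdots h_mu_m,\qquad C_i(\mathbf h)=u_0h_1u_1\cdots h_{i-1}u_{i-1}\widetilde\Gamma .
\end{equation*}
Changing $h_i$ amounts to multiplying $U(\mathbf h)$ on the left by an element of the stabilizer of $C_i(\mathbf h)$. In particular, $A_i$ is identified with $kH$, and $\Dp(A_i)$ with $J$. Let $S_i$ be the set of elements of $H$ that do not lie in $\Low_i$.

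Call $\mathbf h$ \emph{good} if $C_1(\mathbf h),\ldots,C_m(\mathbf h)$ is the ordered list of virtual cells of $U(\mathbf h)$. By Proposition~\ref{monotone}, a change of the $i$-th coordinate of a good tuple gives a good tuple with the same $f$ if the $i$-th cell remains virtual, and lowers $f$ otherwise. By Lemma~\ref{square}, if changes of two different coordinates each give a good tuple, then together they do as well. Hence the set of values of $h_i$ that keep a tuple good is not affected by good changes of the other coordinates. For $(1,\ldots,1)$ this set is $S_i$. It follows that all the tuples of $S_1\times\cdots\times S_m$ are good, and that their monomials make up $[U]$.

These monomials are distinct. Indeed, let two tuples first differ in the $i$-th place. If $i=m$, the monomials obviously differ. If $i<m$, their $(i+1)$-st virtual cells differ by Lemma~\ref{pieces}(2).

Thus $V/\Low(V)\cong\bigotimes_ikS_i\cong\bigotimes_iA_i/\Low_i$. Under this isomorphism the relations at the $i$-th virtual cell of $U(\mathbf h)$ go to the image of $h_1\otimes\cdots\otimes J\otimes\cdots\otimes h_m$. The relations coming from monomials of $\Low(V)$ go to zero. Factoring out the image of $\Dp(V)$ gives the result.
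\end{proof}

\section{The decomposition of $k\Fr/\Ideal$ and its bases}

We can now prove \cite[Theorem~5.1]{AKPR}.

\begin{theorem}
\label{final}
Let $\{V_i\}$ be the distinct spaces $\langle X\rangle_d$, where $X$ runs over the $\lambda$-semicanonical monomials. For each $i$, let $W^{(i)}_j\in V_i$ be arbitrary elements whose cosets form a basis of $V_i/(\Dp(V_i)+\Low(V_i))$. Then the elements $W^{(i)}_j+\Ideal$, taken for all $i$ and $j$, form a basis of $k\Fr/\Ideal$. In particular, there is an isomorphism of vector spaces
\begin{equation*}
k\Fr/\Ideal\cong\bigoplus_i V_i/(\Dp(V_i)+\Low(V_i)),
\end{equation*}
and the summands are the tensor products of Proposition~\ref{tensor}.
\end{theorem}
\begin{proof}
Let $Y$ be spanned by monomials and closed under taking derived monomials. Consider the relations $r_U$ from the proof of Theorem~\ref{monomial_basis}. Members of the chart are virtual members, so Corollary~\ref{leading} shows that $r_U\in\Dp(Y)$ for every monomial $U\in Y\setminus\Bas$. By induction on the order of monomials, $\Dp(Y)$ and $\Bas\cap Y$ span $Y$. Since $\Dp(Y)\subseteq\Ideal$, Theorem~\ref{monomial_basis} gives
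\begin{equation}
\label{split}
Y=\Dp(Y)\oplus k(\Bas\cap Y).
\end{equation}

Let $V_i=\langle X_i\rangle_d$. Applying \eqref{split} to $V_i$ and to $\Low(V_i)$, we see that $\Bas\cap[X_i]$ gives a basis of $\overline V_i$. All the monomials of $\Bas$ are $\lambda$-semicanonical, so $\Bas$ is the disjoint union of the sets $\Bas\cap[X_i]$. Therefore $k\Fr/\Ideal=\bigoplus_iE_i$, where $E_i\cong\overline V_i$ is spanned by the image of $\Bas\cap[X_i]$.

Let $e^{(i)}_j\in E_i$ correspond to the coset of $W^{(i)}_j$ in $\overline V_i$. These elements form a basis of $k\Fr/\Ideal$. Define a linear map $\varphi$ by $\varphi(e^{(i)}_j)=W^{(i)}_j+\Ideal$. Then $\varphi-\mathrm{id}$ maps $E_i$ into the image of $\Low(V_i)$. By \eqref{split}, this image lies in the sum of the spaces $E_l$ with $f(X_l)<f(X_i)$. The values of $f$ are well-ordered, so $\varphi-\mathrm{id}$ is locally nilpotent. Hence $\varphi$ is bijective, and the theorem follows.
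\end{proof}

\begin{remark}
Bases of the tensor factors can be written down directly. By partial fractions, for every integer $d$ the functions $s^e(1+s)^d$, $e\in\mathbb Z$, and $(1+s)^{d-j}$, $j\geqslant1$, form a basis of $kH/J$. The paths spanning $\Low_i$ have $\mu<t<n/2$. By the proof of Proposition~\ref{transversality}, their images are $\pm s^e(1+s)^d$ with one and the same $d$. Deleting these functions from the list leaves a basis of $A_i/(\Dp(A_i)+\Low_i)$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AKPR} A. Atkarskaya, A. Kanel-Belov, E. Plotkin, E. Rips, \textit{Construction of a quotient ring of $\mathbb{Z}_2\Fr$ in which a binomial $1+w$ is invertible using small cancellation methods}, Groups, Algebras and Identities, Contemp. Math. \textbf{726}, Amer. Math. Soc., 2019, 1--76; arXiv:1807.10070.

\bibitem{Survey} A. Atkarskaya, A. Kanel-Belov, E. Plotkin, E. Rips, \textit{Structure of small cancellation rings}, Math. Res. Rep. \textbf{2} (2021), 1--14.

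\bibitem{Theory} A. Atkarskaya, A. Kanel-Belov, E. Plotkin, E. Rips, \textit{Group-like small cancellation theory for rings}, Internat. J. Algebra Comput. \textbf{33} (2023), no. 7, 1269--1487; arXiv:2010.02836.

\bibitem{Bergman} G. M. Bergman, \textit{The diamond lemma for ring theory}, Adv. Math. \textbf{29} (1978), no. 2, 178--218.

\bibitem{Farb} B. Farb, \textit{Relatively hyperbolic groups}, Geom. Funct. Anal. \textbf{8} (1998), no. 5, 810--840.

\bibitem{Stallings} J. R. Stallings, \textit{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), no. 3, 551--565.

\end{thebibliography}
\end{document}
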